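# Cubic quasilinear wave equations in three dimensions with small Sobolev data: global existence and blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether cubic quasilinear wave systems on $\mathbb R^{1+3}$ have global solutions for small data in $H^{s+1}\times H^s$, $s>5/2$. If the nonlinearity involves only derivatives of the unknown, solutions are global and scatter. No spatial decay, angular regularity or null condition is needed. If the nonlinearity also involves the unknown itself, arbitrarily small data can blow up, but a low-frequency condition on the initial velocity restores global existence. For semilinear cubic systems we prove global existence for $s>1$ and show that it fails at $s=1$.

## 1. Introduction

For $u:\mathbb R^{1+3}\to\mathbb R^m$, consider
$$\partial_t^2u-c^2\Delta u=\sum_{\alpha,\beta=0}^3Q^{\alpha\beta}(u,\partial u)\,\partial_\alpha\partial_\beta u+F(u,\partial u),\qquad (u,\partial_tu)(0)=(f,g).\tag{1}$$
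Here $\partial=(\partial_t,\nabla)$, $c$ is a positive diagonal matrix, and the $Q^{\alpha\beta}=Q^{\beta\alpha}$ are symmetric matrices. The system is *cubic*: $Q$ and $F$ are smooth near $0$, and vanish there to second and third order respectively.

### Previous results

Global existence for small, rapidly decaying data is classical. Without decay, the natural energy argument needs the Strichartz estimate in $L^2_tL^\infty_x$, which is false in three dimensions [KM]. To my knowledge, the best results for general cubic nonlinearities are the following.

* **Quasilinear systems.** Gao, Li and Yin [GLY] treat (1) with a cubic polynomial right side satisfying $F(u,0)=0$. For data of size $\varepsilon$ in $H^{N+1}\times H^N$, $N\ge4$, they obtain the lifespan $e^{C/\varepsilon}$. This improves to $e^{C/\varepsilon^2}$ if $Q,F$ do not depend on $u$. They prove global existence when the data are also small with a weight $\langle x\rangle^\mu$, $\mu>0$. They state as open the question of global existence for small data in $H^{s+1}\times H^s$, $s>5/2$.
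* **Semilinear equations $\Box u=(\partial u)^3$.** Fang and Wang [FW] obtain the lifespan $e^{C/\varepsilon^2}$ for $s>1$. Global existence is known under additional angular regularity [MNNO].

The question is the wave analogue of the non-localized data conjecture of Ifrim and Tataru. That conjecture has been proved for quasilinear Schrödinger flows [IT] and gravity water waves [IPT], using bilinear interaction Morawetz estimates.

### New results

We consider two regularity regimes:

* **(Q)** a general system (1), with $s>s_*:=5/2$;
* **(S)** $Q=0$ and $F$ a homogeneous cubic polynomial, with $s>s_*:=1$.

We also fix a low-frequency exponent $\theta$, according to one of three cases:

* **(a)** $Q,F$ do not depend on $u$, and $\theta=0$;
* **(b)** $F(u,0)\equiv0$, and $\theta\in(0,1/2]$ is arbitrary;
* **(c)** there is no further assumption, and $\theta=1/2$.

**Theorem 1.** *Assume (Q) or (S), and one of (a)–(c). Let $s_1<s$. There are $\varepsilon_0,C>0$ with the following property. If $(f,g)\in H^{s+1}\times H^s$ and*
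$$\varepsilon:=\|(\nabla f,g)\|_{H^s\cap\dot H^{-\theta}}\le\varepsilon_0,$$
*then (1) has a global solution $u\in C(\mathbb R;H^{s+1})\cap C^1(\mathbb R;H^s)$, and $\sup_t\|\partial u(t)\|_{H^{s_1}}\le C\varepsilon$. There are solutions $u^\pm$ of the linear system such that*
$$\lim_{t\to\pm\infty}\|\partial(u-u^\pm)(t)\|_{H^{s'}}=0\qquad\text{for every }s'<s.$$
*If the data also lie in $H^{r+1}\times H^r$ with $r>s$, with any size, this convergence holds for every $s'<r$.*

The solution is unique; in (S), uniqueness is among solutions with $\partial u\in L^2_{\rm loc}L^\infty$. Since $\|g\|_{\dot H^{-\theta}}\lesssim\||x|^\theta g\|_2$, case (b) includes the weighted data of [GLY].

Case (a) includes timelike minimal graphs over $\mathbb R^{1+3}$ in any codimension. Their equation is $\mathsf g^{\alpha\beta}\partial_\alpha\partial_\beta u=0$, where $\mathsf g$ is the induced metric. So flat timelike planes of this dimension are globally stable under small unweighted Sobolev perturbations.

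The proof also covers first-order systems for $U:\mathbb R^{1+3}\to\mathbb R^n$:
$$\partial_tU=\sum_{j=1}^3A_j(W)\partial_jU+\Phi(W).\tag{2}$$
For now $W=U$. The coefficients are smooth near $0$. Put
$$A(\xi)=\sum_j\xi_jA_j(0),\qquad B_j=A_j-A_j(0),\qquad N=\sum_jB_j(W)\partial_jU+\Phi(W).$$
Let $\Pi(\xi)$ be the orthogonal projection onto the range of $A(\xi)$, and let $D=-i\nabla$. We assume:

* **(H1)** There is a smooth symmetric matrix $S(W)$ such that each $SA_j$ is symmetric, $S-I$ and $B_j$ are $O(|W|^2)$, and $\Phi=O(|W|^3)$.
* **(H2)** The set of eigenvalues of $A(\xi)$ is the same for all unit vectors $\xi$.
* **(H3)** $\Pi(D)U(0)=U(0)$, and $\Pi(D)N=N$ identically.

For (2), regime (S) means that $B_j=0$, $S=I$, and $\Phi$ is a homogeneous cubic polynomial.

**Theorem 2.** *Under (H1)–(H3), with $s>s_*$ and $\varepsilon=\|U(0)\|_{H^s}$ small, (2) has a global solution $U\in C(\mathbb R;H^s)$. The bound and the scattering statements of Theorem 1 hold with $U$ in place of $\partial u$.*

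One example is the massless Dirac equation with any homogeneous cubic nonlinearity. Another is the nonlinear Maxwell system
$$\partial_t\mathbf D=\operatorname{curl}\nabla_{\mathbf B}\mathcal H,\qquad \partial_t\mathbf B=-\operatorname{curl}\nabla_{\mathbf D}\mathcal H,\qquad\operatorname{div}\mathbf D=\operatorname{div}\mathbf B=0,$$
where $U=(\mathbf D,\mathbf B)$ and $\mathcal H=\text{const}+\frac12|U|^2+O(|U|^4)$. Here one takes $S=\nabla^2\mathcal H$. This includes Kerr media and the Born–Infeld system.

The thresholds for $\theta$, and the threshold $s>1$ in (S), are sharp. Write $\Box=\partial_t^2-\Delta$.

**Theorem 3.** *Each of the following systems has $C_c^\infty$ data, arbitrarily small in the indicated norm, for which there is no global $C^2$ solution.*

1. *$\Box\phi=0$, $\Box\psi=\phi^2\psi_t+\phi\psi_t^2$, in $H^{s+1}\times H^s$, for any given $s\ge0$.*
2. *$\Box\phi=0$, $\Box\psi=\phi_t^2\psi_t+\phi_t\psi_t^2$, in $H^2\times H^1$.*
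3. *$\Box u=u^3$, in $H^{s+1}\times(H^s\cap\dot H^{-\theta})$, for any given $s\ge0$ and $0\le\theta<1/2$.*

Part 3 is a standard scaling observation. The system in part 1 belongs to the class of [GLY]. Their question therefore has a positive answer when the nonlinearity does not depend on $u$, and a negative answer in general.

We do not prove a uniform-in-time bound in the top norm $H^s$, and we do not claim that $5/2$ is optimal.

### The method

We start from the scheme of Z. Li [Li] for the skew mean curvature flow, which refines [KP]. A high-order energy is controlled by a low-order $L^2_tL^\infty_x$ norm. That norm is recovered from constant-coefficient endpoint Strichartz estimates, where a loss of derivatives is affordable.

Here the endpoint is missing, but the nearby $L^p_tL^q_x$ estimates hold with constant $O(\sqrt q)$. We estimate the energy at frequency $\Lambda$ using $q\approx\log\Lambda$, and integrate the resulting sublinear inequality as in Yudovich's uniqueness proof [Y]. This shows that the energy at frequency $\Lambda$ grows by at most a factor $\Lambda^{C\varepsilon}$ *over all time*. The logarithmic divergence in time becomes a small loss of derivatives, which Li's scheme absorbs.

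## 2. Setup

### Reduction to first order

Put $v=\partial_tu$, $w_j=c\,\partial_ju$, $U=(v,w)$, and $G^{jk}=\delta^{jk}I+c^{-1}Q^{jk}c^{-1}$. With summation over spatial indices, (1) becomes
$$(I-Q^{00})\partial_tv=2Q^{0j}\partial_jv+cG^{jk}\partial_jw_k+F,\qquad G^{kl}\partial_tw_l=G^{kj}c\,\partial_jv.$$
This is (2) with $S=\operatorname{diag}(I-Q^{00},(G^{kl}))$. We take $W=U$ in case (a). In cases (b) and (c) we take $W=(u,U)$ and adjoin the equation $\partial_tu=v$.

The second equation is equivalent to $\partial_tw=c\nabla v$, so the relation $w=c\nabla u$ persists. The eigenvalues of $A(\xi)$ are $0$ and $\pm c_i|\xi|$. The range of $\Pi(D)$ consists of the pairs $(v,w)$ with $w$ curl free, and $N$ has no $w$-component. Thus (H1)–(H3) hold.

We prove Theorems 1 and 2 together, regarding Theorem 2 as part of case (a). Write $W=\mathcal EU$. In case (a), $\mathcal E$ is the identity. Otherwise
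$$\mathcal EU=(KU,U),\qquad K(v,w)=c^{-1}\Delta^{-1}\operatorname{div}w.$$

By (H2), the linear propagator is a finite sum
$$\mathcal T(t)=e^{itA(D)}\Pi(D)=\sum_ke^{itb_k|D|}\Pi_k(D),\qquad b_k\ne0.$$
The $\Pi_k(\xi)$ are orthogonal projections, and are polynomials in $A(\xi/|\xi|)$.

### Notation

Let $P_{\le\lambda}$ be the usual smooth frequency cutoff, with symbol equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. Set $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda=2,4,8,\dots$ Write $U_\lambda=P_\lambda U$, and similarly $U_{\le\lambda}$ and $U_{>\lambda}$. For $\lambda\ge2$, $\|\mathcal EU_\lambda\|_a\lesssim\|U_\lambda\|_a$ uniformly in $1\le a\le\infty$.

The exponents $p,q$ are always related by $\frac1p+\frac1q=\frac12$. Consequently
$$\frac1{p'}=\frac2q+\frac1p=\frac12+\frac1q,\qquad \frac1{q'}=\frac2p+\frac1q.\tag{3}$$
Let $q_0=4$ in case (a), and $q_0=2/\theta$ otherwise. Let $p_0\in(2,4]$ be the corresponding value of $p$.

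Fix $\sigma$ with $\max(s_1,s_*)<\sigma<s$. In (Q) set $\nu=\kappa=1$. In (S) set $\nu=0$ and $\kappa=(\sigma-1)/2$. Then
$$\kappa>0,\qquad\nu\le\kappa,\qquad \kappa+1+\nu/2<\sigma.\tag{4}$$

For a time interval $J$, define
$$\|V\|_{Y(J)}=\sup_{q_0\le q<\infty}q^{-1/2}\|V\|_{L^p(J;L^q)},$$
$$Z(J)=\sum_\lambda\lambda^\kappa\|W_\lambda\|_{Y(J)},\qquad X(J)=\sup_\lambda\lambda^\sigma\|U_\lambda\|_{L^\infty(J;L^2)}.$$

Implicit constants do not depend on frequencies or on $J$. **They do not depend on $q$ unless $q$ is declared fixed.** In (Q) we work under the condition $\|W\|_\infty\le\rho$, for a small constant $\rho$ depending on the system. No such condition is used in (S).

## 3. Linear estimates

Suppose $\hat f$ is supported where $|\xi|\approx\mu$, with any $\mu>0$. Then
$$\|\mathcal T(t)f\|_{L^pL^q}\lesssim\sqrt q\,\mu^{2/p}\|f\|_2,\qquad 2<q<\infty.\tag{5}$$

To track the constant, rescale to $\mu=1$. Interpolation between $L^2$ conservation and the $|t|^{-1}$ dispersive estimate gives the $L^{q'}\to L^q$ bound $C|t|^{-2/p}$ for the frequency-localized propagator. By the sharp Hardy–Littlewood–Sobolev inequality [LL, Theorem 4.3], convolution with $|t|^{-2/p}$ maps $L^{p'}(\mathbb R)$ to $L^p(\mathbb R)$ with norm
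$$\pi^{1/2-2/q}\,\frac{\Gamma(1/q)}{\Gamma(1/2+1/q)}\lesssim q.$$
The $TT^*$ argument gives (5).

We also use the classical Strichartz estimate, which follows from (5) by Littlewood–Paley theory:
$$\|\mathcal T(t)f\|_{L^pL^q}\le C_q\|f\|_{\dot H^{2/p}},\qquad 2<q<\infty.\tag{6}$$

**Lemma 4.** *Suppose $\partial_tV=iA(D)V+G$ on an interval $J$ with left endpoint $t_0$, where $\Pi(D)V=V$ and $\Pi(D)G=G$. For $\lambda\ge2$ and $4\le q<\infty$,*
$$\lambda^{-1}\|\mathcal EV_\lambda\|_{Y(J)}\lesssim\|V_\lambda(t_0)\|_2+\lambda^{2/q}\|G_\lambda\|_{L^{q'}(J;L^{p'})}.\tag{7}$$
*Also,*
$$\|V_1\|_{L^\infty(J;\dot H^{-\theta})}+\|\mathcal EV_1\|_{Y(J)}\lesssim\|V_1(t_0)\|_{\dot H^{-\theta}}+\|G\|_{L^{q_0'}(J;L^{p_0'})}.\tag{8}$$

*Proof.* First let $G=0$. Then (7) follows from (5), since $2/p\le1$.

For (8), split $V_1$ into homogeneous dyadic pieces of frequency $\mu\lesssim1$. Since $2/p\ge1/2$ for $q\ge q_0$, we can sum (5) to bound $\|V_1\|_Y$.

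In cases (b) and (c) we must also bound $KV_1$, where $K$ has degree $-1$.

* For $q=q_0$, use (6) and $2/p_0-1=-\theta$.
* For $q\ge2q_0$, (5) bounds the piece of frequency $\mu$ by $C\sqrt q\,\mu^{\theta-2/q}\|V_1(t_0)\|_{\dot H^{-\theta}}$. This is summable uniformly in $q$, because $\theta-2/q\ge\theta/2$.
* For $q_0<q<2q_0$, interpolate by Hölder's inequality.

Now let $G\neq0$. Exchanging $p$ and $q$ in (5) and (6), and dualizing, gives
$$\Big\|\int\mathcal T(-\tau)G_\lambda\,d\tau\Big\|_2\lesssim\lambda^{2/q}\|G_\lambda\|_{L^{q'}L^{p'}},\qquad \Big\|\int\mathcal T(-\tau)G_1\,d\tau\Big\|_{\dot H^{-\theta}}\lesssim\|G\|_{L^{q_0'}L^{p_0'}}.\tag{9}$$
Here we used $p\le4$ and $\theta\le2/q_0$. Composing (9) with the homogeneous estimates bounds the Duhamel integral taken over all of $J$.

By the Christ–Kiselev lemma [CK], restricting an integral operator $L^a_t\to L^b_t$, $a<b$, to $\tau<t$ multiplies its norm by at most $C(1-2^{1/b-1/a})^{-1}$. Here $a\le4/3$ and $b\ge2$, so this factor is uniformly bounded. ∎

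## 4. Nonlinear estimates at a fixed time

Fix $r\ge s$. A weight $m$ on the dyadic integers is *admissible* if
$$m(1)=1,\qquad 2^\kappa m(\lambda)\le m(2\lambda)\le2^rm(\lambda).$$
In particular $\sum_{\mu\ge\lambda}m(\mu)^{-1}\lesssim m(\lambda)^{-1}$. For $q\ge q_0$, put
$$|U|_{m,p}=\sup_\lambda m(\lambda)\|U_\lambda\|_p,\qquad h=\|W\|_q+\nu\|\nabla W\|_q.$$
Applying $P_\lambda$ to (2) gives
$$\partial_tU_\lambda=\sum_jA_j(W)\partial_jU_\lambda+R_\lambda,\qquad R_\lambda=\sum_j[P_\lambda,B_j(W)]\partial_jU+P_\lambda\Phi(W).\tag{10}$$

**Lemma 5.** *Uniformly over admissible $m$, $q\ge q_0$ and $\lambda\ge2$,*
$$m(\lambda)\|R_\lambda\|_{p'}\lesssim h^2|U|_{m,p}.$$

*Proof.* We use only the inequalities of Hölder, Young and Bernstein, whose constants are uniform in the exponents.

*Step 1: compositions.* Let $(G,k)$ be $(B_j,1)$ or $(\Phi,2)$. Define $a_k$ by $1/a_k=k/q+1/p$, so that $a_1=2$ and $a_2=p'$. We claim that
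$$m(\lambda)\|P_\lambda G(W)\|_{a_k}\lesssim\|W\|_q^k|U|_{m,p},\qquad\lambda\ge2.\tag{11}$$

Use Y. Meyer's telescoping decomposition
$$G(W)=G(W_1)+\sum_{\mu\ge2}M_\mu W_\mu,\qquad M_\mu=\int_0^1G'(W_{\le\mu/2}+\tau W_\mu)\,d\tau.$$
Let $V=W_{\le\mu/2}+\tau W_\mu$. A derivative of order $\ell$ of $G'(V)$ is a sum of terms
$$G^{(1+i)}(V)\,\partial^{\alpha_1}V\cdots\partial^{\alpha_i}V,\qquad|\alpha_1|+\dots+|\alpha_i|=\ell,$$
and $|G^{(1+i)}(V)|\lesssim|V|^{\max(k-i,0)}$. Put $k$ factors in $L^q$ and any others in $L^\infty$. In (S) there are no others. Bernstein's inequality gives $\|\nabla^\ell M_\mu\|_{q/k}\lesssim_\ell\mu^\ell\|W\|_q^k$, and hence
$$\|P_\lambda(M_\mu W_\mu)\|_{a_k}\lesssim_\ell\min(1,\mu/\lambda)^\ell\,\|W\|_q^k\|U_\mu\|_p.$$

The same bound, with $\mu=1$, holds for $P_\lambda G(W_1)$. To see this, apply the argument to $\nabla G(W_1)=G'(W_1)\nabla W_1$. We have $\|\nabla W_1\|_p\lesssim\|U_1\|_p$, because $\nabla u=c^{-1}w$.

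Choosing $\ell>r$ and summing in $\mu$ proves (11). This handles $P_\lambda\Phi(W)$ and completes the proof in (S).

*Step 2: commutators.* Let $b=B_j(W)$, so that $\|b\|_{q/2}+\|\nabla b\|_{q/2}\lesssim h^2$. For $\lambda\in\{2,4\}$, write $b\,\partial_jU=\partial_j(bU)-(\partial_jb)U$. The commutator is then bounded in $L^{p'}$ by $Ch^2\|U\|_p\lesssim h^2|U|_{m,p}$.

For $\lambda\ge8$, let $b^{\rm lo}=P_{\le\lambda/8}b$ and $b^{\rm hi}=b-b^{\rm lo}$. Then
$$\|\nabla b^{\rm lo}\|_{q/2}+\|\nabla b^{\rm hi}\|_{q/2}+\lambda\|b^{\rm hi}\|_{q/2}\lesssim h^2.$$
With $\tilde U=\sum_{\lambda/4\le\mu\le4\lambda}U_\mu$, we have
$$[P_\lambda,b]\partial_jU=[P_\lambda,b^{\rm lo}]\partial_j\tilde U-b^{\rm hi}\partial_jU_\lambda+P_\lambda(b^{\rm hi}\partial_jU_{>\lambda})+P_\lambda(b^{\rm hi}\partial_jU_{\le\lambda}).$$
We bound the four terms in $L^{p'}$.

* The kernel of $P_\lambda$ has first absolute moment $O(\lambda^{-1})$. So the first term is $\lesssim\lambda^{-1}\|\nabla b^{\rm lo}\|_{q/2}\|\nabla\tilde U\|_p\lesssim h^2\|\tilde U\|_p$.
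* The second is $\lesssim h^2\|U_\lambda\|_p$.
* The third equals $\partial_jP_\lambda(b^{\rm hi}U_{>\lambda})-P_\lambda((\partial_jb^{\rm hi})U_{>\lambda})$, so it is $\lesssim h^2\sum_{\mu>\lambda}\|U_\mu\|_p$.
* By (3), the fourth is $\lesssim\|b^{\rm hi}\|_2\|\nabla U\|_q$. By (11) with $k=1$, $\|b^{\rm hi}\|_2\lesssim m(\lambda)^{-1}h|U|_{m,p}$.

Each term is therefore $\lesssim m(\lambda)^{-1}h^2|U|_{m,p}$. ∎

For the next two sections, put
$$\gamma(t)=\sum_\lambda\lambda^\kappa\|U_\lambda(t)\|_{q_0},\qquad\omega=p_0/q.$$
Hölder's inequality and the definition of $Z=Z(J)$ give
$$\|U_\lambda\|_p\le\|U_\lambda\|_2^{1-\omega}\|U_\lambda\|_{q_0}^{\omega},\qquad\|h\|_{L^p(J)}\lesssim\sqrt q\,Z,\qquad\|\gamma\|_{L^{p_0}(J)}\lesssim Z.\tag{12}$$

## 5. The energy estimate

This is the main step. Its constants do not depend on the length of the time interval.

**Proposition 6.** *Let $W\in C(J;H^s)$ be a solution on $J=[t_0,t_1]$ with $Z=Z(J)\le1$. Suppose $U(t_0)\in H^r$, where $r\ge s$, and set*
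$$d=\|U(t_0)\|_{H^r}+\|U_1\|_{L^\infty(J;L^2)}+Z^2.$$
*Then for every dyadic $\Lambda\ge1$,*
$$\|U_\Lambda\|_{L^\infty(J;L^2)}\le C_r\,\Lambda^{-r+C_rZ}\,d.$$

*Proof.* We may assume $d>0$. Choose
$$q=2q_0+\log\Lambda,\qquad m(\lambda)=\lambda^\kappa\min(\lambda,\Lambda)^{r-\kappa},\qquad E(t)=\sup_\lambda m(\lambda)\|U_\lambda(t)\|_2.$$
The weight is admissible, and $E$ is bounded on $J$ because $\kappa<s$. Also $\omega\le1/2$.

For $\lambda\ge2$, let $e_\lambda=\int\langle S(W)U_\lambda,U_\lambda\rangle\,dx\approx\|U_\lambda\|_2^2$. By (10) and the symmetry of $SA_j$,
$$e_\lambda'=\int\Big\langle\Big(\partial_tS-\sum_j\partial_j(SA_j)\Big)U_\lambda,U_\lambda\Big\rangle dx+2\int\langle SU_\lambda,R_\lambda\rangle\,dx.$$
The matrix in the first integral vanishes in (S). In (Q) it is $O(|W|^2+|W||\nabla W|)$, by (H1) and the equation. Since $2/q+2/p=1$, Hölder's inequality and Lemma 5 give
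$$m(\lambda)^2|e_\lambda'|\lesssim h^2|U|_{m,p}^2.$$

We have $m(\lambda)\le\Lambda^r\lambda^\kappa$, and the choice of $q$ gives $\Lambda^{r\omega}\le e^{4r}$. Hence, by (12),
$$|U|_{m,p}\le E^{1-\omega}(\Lambda^r\gamma)^\omega\lesssim E^{1-\omega}\gamma^\omega.$$
Integrate in time and take the supremum over $\lambda$. The initial values are controlled by $d$ because $m(\lambda)\le\lambda^r$, and the piece $\lambda=1$ is part of $d$. With a constant $C\ge1$, we obtain
$$E(t)^2\le y(t):=Cd^2+C\int_{t_0}^th^2\gamma^{2\omega}E^{2-2\omega}\,d\tau.$$

It follows that $(y^\omega)'\le C\omega h^2\gamma^{2\omega}$ almost everywhere. Apply Hölder's inequality in time with exponents $p/2$ and $q/2$. Since $\omega q=p_0$, (12) yields
$$y(t)^\omega-y(t_0)^\omega\lesssim\omega\,\|h\|_{L^p}^2\|\gamma\|_{L^{p_0}}^{2\omega}\lesssim\omega q\,Z^{2+2\omega}\lesssim Z^{2+2\omega}.$$
The factor $\omega$ has cancelled the square of the Strichartz constant.

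Since $Z\le1$, $\omega\le1/2$ and $Z^4\le y(t_0)$, we have $Z^{2+2\omega}\le Z\cdot Z^{4\omega}\le Z\,y(t_0)^\omega$. Therefore
$$y(t)\le y(t_0)(1+CZ)^{1/\omega}\le Cd^2e^{CZq}\lesssim d^2\Lambda^{CZ}.$$
Finally, $\Lambda^r\|U_\Lambda(t)\|_2\le E(t)$. ∎

## 6. Recovering the space-time norm

**Proposition 7.** *Let $W\in C(J;H^s)$ be a solution on $J=[0,T]$ with data of size $\varepsilon$. Suppose $\eta:=X(J)+Z(J)\le1$. Then, on $J$,*
$$\|N\|_{L^{q_0'}L^{p_0'}}\lesssim\eta^3,\qquad\|U_1\|_{L^\infty L^2}\lesssim\varepsilon+\eta^3,\qquad Z\lesssim\varepsilon+X+\eta^3.$$

*Proof. Low frequencies.* The first inequality in (12), with $q=q_0$, gives
$$\|U_\lambda\|_{L^{q_0}L^{p_0}}\le\|U_\lambda\|_{L^\infty L^2}+\|U_\lambda\|_{L^{p_0}L^{q_0}}.$$
Summing with the help of (4), we find that $|U|+\nu|\nabla U|$ has $L^{q_0}L^{p_0}$ norm $O(\eta)$. Also $\|W\|_{L^{p_0}L^{q_0}}\lesssim\eta$.

In cases (a) and (b), $|N|\lesssim|W|^2(|U|+\nu|\nabla U|)$, so the bound for $N$ follows from (3). In case (c) there is an additional term $|W|^3$. There $p_0=q_0=4$, and this term has $L^{4/3}_{t,x}$ norm $O(\eta^3)$. Now (8) gives
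$$\|U_1\|_{L^\infty L^2}+\|W_1\|_Y\lesssim\varepsilon+\eta^3.$$

*High frequencies.* By (4), we can **fix** $q\ge2q_0$ so large that
$$\kappa+1+\frac\nu2+\frac{3+4\sigma}q<\sigma.\tag{13}$$
The weight $m(\lambda)=\lambda^{\sigma(1-\omega)}$ is then admissible with $r=s$. By (12), $|U(t)|_{m,p}\le X^{1-\omega}\gamma(t)^\omega$, and this function has $L^q_t$ norm $O(\eta)$.

For $\lambda\ge2$ we have $N_\lambda=\sum_jB_j(W)\partial_jU_\lambda+R_\lambda$. Lemma 5 gives $\|N_\lambda\|_{p'}\lesssim\lambda^\nu m(\lambda)^{-1}h^2|U|_{m,p}$. Hence, by (3),
$$\|N_\lambda\|_{L^{q'}(J;L^{p'})}\lesssim\lambda^{\nu-\sigma+4\sigma/q}\eta^3.$$

We now use a frequency-dependent subdivision of time, a device from [BC, BGT]. Split $J$ into $\lambda^\nu$ intervals $J_i$ that carry equal shares of $\int_J\|N_\lambda\|_{p'}^{q'}dt$. On each of them the last bound improves by the factor $\lambda^{-\nu/q'}$. Applying (7) on $J_i$ gives
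$$\|W_\lambda\|_{Y(J_i)}\lesssim\lambda^{1-\sigma}\big(X+\lambda^{(3+4\sigma)/q}\eta^3\big).$$
All time exponents in $Y$ are at least $2$, so
$$\|W_\lambda\|_{Y(J)}\le\lambda^{\nu/2}\max_i\|W_\lambda\|_{Y(J_i)}.$$
Multiply by $\lambda^\kappa$ and sum, using (13). ∎

## 7. Proof of Theorems 1 and 2

The hypotheses are invariant under time reversal, so we consider $t\ge0$.

### Local theory

In (Q) we use the classical theory of symmetrizable hyperbolic systems ([K]; [T, Chapter 16]). For $s>5/2$ it gives a unique maximal solution
$$W\in C([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1}).$$
The solution continues as long as $\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty}\le\rho$, and higher Sobolev regularity persists.

In (S), take $q$ with $1/q<s-1$. Then (5) and Bernstein's inequality give
$$\|\mathcal T(t)f\|_{L^2([0,T];L^\infty)}\le C_qT^{1/q}\|f\|_{H^s}.$$
Also $\|\Phi(W)\|_{H^r}\lesssim\|W\|_\infty^2\|W\|_{H^r}$. The usual contraction argument, as in [FW], gives a unique maximal solution in $C_tH^s\cap L^2_{\rm loc}L^\infty$. By Gronwall's inequality it continues, and keeps any higher regularity, as long as $\|W\|_{L^2_tL^\infty_x}$ is finite.

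### Continuity of the norms

Let $\eta(T)=X([0,T])+Z([0,T])$ for $T<T_*$. The first summand is continuous, and is $O(\varepsilon)$ at $T=0$.

For $|J|\le1$, Bernstein's inequality gives
$$\|W_\lambda\|_{Y(J)}\lesssim|J|^{1/4}\lambda^{3/2}\|W_\lambda\|_{L^\infty(J;L^2)}.$$
So each term of $Z([0,T])$ is continuous in $T$ and vanishes at $T=0$.

The series for $Z$ converges locally uniformly in $T$. In (Q) its terms are $O(\lambda^{5/2-s})$, by the last inequality. In (S) they are $O(\lambda^{\kappa+1-s})$, by (5), Duhamel's formula and $\Phi(W)\in L^1_{\rm loc}H^s$. Thus $\eta$ is continuous and $\eta(0)\lesssim\varepsilon$.

### Global existence

Suppose $\eta(T)\le\eta_0$, for a small constant $\eta_0\le1$. In (Q) we have $\|W\|_\infty+\|\nabla W\|_\infty\lesssim X$, because $\sigma>5/2$ and $\|u\|_\infty\lesssim\|\nabla u\|_{H^1}$. Choose $\eta_0$ so that this quantity is less than $\rho$, and so that $C_s\eta_0\le s-\sigma$.

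Proposition 6 with $r=s$, together with the bound for $U_1$ in Proposition 7, gives $X\lesssim\varepsilon+\eta^2$. The last bound in Proposition 7 then gives
$$\eta(T)\le C\big(\varepsilon+\eta(T)^2\big).$$
For small $\varepsilon_0$, continuity implies $\eta(T)\le2C\varepsilon$ for all $T<T_*$.

In (Q), this gives $T_*=\infty$ directly. In (S), fix $q\ge\max(q_0,3/\kappa)$. Bernstein's inequality gives $\|W\|_{L^pL^\infty}\lesssim Z$. Since $p>2$, the $L^2_tL^\infty_x$ norm stays bounded on bounded intervals, and again $T_*=\infty$.

The bound $X\lesssim\varepsilon$ gives the asserted $H^{s_1}$ estimate, since $s_1<\sigma$.

### Scattering

Suppose $U(0)\in H^r$ with $r\ge s$. By Proposition 7, $N\in L^{q_0'}([0,\infty);L^{p_0'})$. By (9), each $\mathcal T(-t)U_\lambda(t)$ converges in $\dot H^{-\theta}$. Together with the bound on $X$, this shows that $\mathcal T(-t)U(t)$ has a limit $U^+$ in $L^2\cap\dot H^{-\theta}$.

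We claim that
$$Z([T,\infty))\to0\qquad\text{as }T\to\infty.\tag{14}$$
By dominated convergence it suffices to treat a single $\lambda$. Lemma 4 with $q=q_0$, applied to $V=U-\mathcal T(t)U^+$ on $[T,\infty)$, gives $\|\mathcal EV_\lambda\|_{Y([T,\infty))}\to0$.

It remains to treat the free wave $\mathcal E\mathcal T(t)U^+_\lambda$. By Lemma 4 and density, we may assume that the Fourier transform of $U^+$ lies in $C_c^\infty(\mathbb R^3\setminus\{0\})$. Dispersion then bounds the $L^q$ norm of the free wave by $Ct^{-2/p}$, uniformly in $q$. Its $Y([T,\infty))$ norm is therefore $O(T^{-1/4})$. This proves (14).

Given $s'<r$, choose $T$ such that $C_rZ([T,\infty))\le(r-s')/2$. Proposition 6, applied on all intervals $[T,T']$, gives
$$\sup_{t\ge T}\|U_\Lambda(t)\|_2\le C(T)\,\Lambda^{-(r+s')/2}.$$
So the high-frequency tails are uniformly small in $H^{s'}$, and $\mathcal T(-t)U(t)\to U^+$ in $H^{s'}$. ∎

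## 8. Proof of Theorem 3

We use the Klainerman–Machedon counterexample [KM] to amplify a thin wave packet. Blow-up then follows from a Riccati inequality for planar averages, in the manner of John [J] and Rammaha [R].

Write $x=(x_1,x')$. Fix $0\le\chi\in C_c^\infty(\mathbb R^3)$, supported in $\{-2\le x_1\le-\frac12,\ |x'|\le\frac12\}$, with $\int\chi(-1,x')\,dx'=1$. Let
$$\Omega=\{(t,x):0\le t\le2,\ |x+e_1|\le1+t\}.$$

**Lemma 8.** *For each $\varepsilon>0$ there is $g\in C_c^\infty(B(0,8))$, with $\|g\|_2\lesssim\varepsilon$, having the following property. Let $\Box\phi=0$ with data $(0,g)$. For all sufficiently small $\delta>0$, the problem*
$$\Box\psi=\phi^2\psi_t+\phi\psi_t^2,\qquad\psi(0)=0,\qquad\psi_t(0)=\varepsilon\chi(x_1/\delta,\,x'/\sqrt\delta)\tag{15}$$
*has no $C^2$ solution on $[0,2]\times\mathbb R^3$.*

*Proof. Step 1: the choice of $g$.* Put $a(t)=\phi(t,te_1)$. Kirchhoff's formula gives
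$$a(t)=\frac1{4\pi t}\int_{|x-te_1|=t}g\,dS.$$
These spheres are the level sets of $\tau(x)=|x|^2/(2x_1)$, and $|\nabla\tau|=\tau/x_1$. By the coarea formula,
$$\int_0^1a(t)\,dt=\frac1{4\pi}\int_{B(e_1,1)}\frac{g(x)}{x_1}\,dx.$$

The function $1/x_1$ is not in $L^2(B(e_1,1))$. Fix $M>0$ with $\varepsilon^2e^{M^2/2}>192\pi$. We can then choose $0\le g\in C_c^\infty(B(0,8))$ with $\|g\|_2\lesssim\varepsilon$, $g\ge\varepsilon$ on $B(0,4)$, and $\int_0^1a\ge M$. It follows that
$$\phi\ge0\ \text{ for }t\ge0,\qquad a(t)\ge\varepsilon t\ \text{ on }[0,2],\qquad\int_0^1a^2\,dt\ge M^2.\tag{16}$$
In the rest of this proof, $C$ may depend on $\varepsilon$ and $g$, but not on $\delta$.

*Step 2: planar averages.* Suppose a solution $\psi$ exists. For $\delta\le1/8$ its data are supported in $B(-e_1,1)$. By finite propagation speed, $\psi$ is supported in $\Omega$. Define
$$\Psi(t,x_1)=\delta^{-1}\int\psi\,dx',\qquad G(t,x_1)=\delta^{-1}\int(\phi^2\psi_t+\phi\psi_t^2)\,dx',\qquad z(t)=\Psi_t(t,t-\delta).$$
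Then $\Psi_{tt}-\Psi_{x_1x_1}=G$, and $G=0$ for $x_1>t$.

For $t-\delta\le x_1\le t$, the slice of $\Omega$ is a disc of area at most $6\pi\delta$. Since $\phi^2\psi_t+\phi\psi_t^2\ge-\phi^3/4$, we have $G\ge-C$ in this strip.

Now consider the slice $x_1=t-\delta$, with $t>0$. Since $\phi(0)=0$, we have $|\nabla\phi|\le Ct$, so $|\phi-a(t)|\le Ct\sqrt\delta$ on this slice. For small $\delta$, (16) gives $\phi\ge a/2$ there. Completing the square,
$$\phi^2\psi_t+\phi\psi_t^2\ \ge\ a^2\psi_t+\frac a4\psi_t^2-\frac{(\phi^2-a^2)^2}a\ \ge\ a^2\psi_t+\frac a4\psi_t^2-C\delta.$$
Integrating over the disc and using the Cauchy–Schwarz inequality, we get
$$G(t,t-\delta)\ge a^2z+\frac{az^2}{24\pi}-C\delta.$$

*Step 3: blow-up.* We have $\Psi(0,\cdot)=0$, $\Psi_t(0,\cdot)\ge0$ and $\Psi_t(0,-\delta)=\varepsilon$. D'Alembert's formula gives
$$z(t)\ge\frac\varepsilon2+\frac12\int_0^tG(\tau,\tau-\delta)\,d\tau+\frac12\int_0^tG(\tau,2t-\delta-\tau)\,d\tau.$$
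The last integrand vanishes for $\tau<t-\delta/2$, and is at least $-C$ otherwise. So for small $\delta$,
$$z(t)\ge y(t):=\frac\varepsilon4+\int_0^t\Big(\frac{a^2z}2+\frac{az^2}{48\pi}\Big)d\tau.$$
By continuity, $z\ge y\ge\varepsilon/4$ on $[0,2]$. Hence
$$y'\ge\frac{a^2y}2+\frac{ay^2}{48\pi}.$$

The first term and (16) give $y(1)\ge\frac\varepsilon4e^{M^2/2}>48\pi/\varepsilon$. On $[1,2]$ the second term gives $(1/y)'\le-\varepsilon/(48\pi)$. Therefore $1/y(2)<0$, a contradiction. ∎

*Proof of part 1.* The system is invariant under
$$(\phi,\psi)\mapsto\big(\delta^{1/2}\phi(\delta t,\delta x),\ \delta^{-1/2}\psi(\delta t,\delta x)\big).$$
This turns the data of Lemma 8 into data with zero positions and with velocities
$$\delta^{3/2}g(\delta x),\qquad\varepsilon\delta^{1/2}\chi(x_1,\sqrt\delta\,x').$$
For small $\delta$, both have $H^s$ norm $O(\varepsilon)$.

*Proof of part 2.* Fix $\zeta\in C_c^\infty$ equal to $1$ on $B(0,8)$. Let $f=\zeta\Delta^{-1}g$, so that $\|f\|_{H^2}\lesssim\|g\|_2\lesssim\varepsilon$. Let $\tilde\phi$ be the free wave with data $(f,0)$. Then $\tilde\phi_t$ has data $(0,\Delta f)$, and $\Delta f=g$ on $B(0,8)$. Hence $\tilde\phi_t=\phi$ on $\Omega$.

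Give $\psi$ the data in (15), whose $H^2\times H^1$ norm is $O(\varepsilon)$ uniformly in $\delta\le1$. A $C^2$ solution of $\Box\psi=\tilde\phi_t^2\psi_t+\tilde\phi_t\psi_t^2$ on $[0,2]\times\mathbb R^3$ would be supported in $\Omega$. It would therefore solve (15), contradicting Lemma 8.

*Proof of part 3.* The solution of $y''=y^3$, $y(0)=0$, $y'(0)=1$ blows up in finite time. By finite propagation speed, so does the solution of $\Box u=u^3$ with data $(0,g)$, if $g\in C_c^\infty$ equals $1$ on a large enough ball. The rescaled solution $\delta u(\delta t,\delta x)$ has initial velocity $\delta^2g(\delta x)$. Its norm in $H^s\cap\dot H^{-\theta}$ is $O(\delta^{1/2-\theta})$, which tends to $0$ with $\delta$. ∎
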